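\documentclass[3p,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ex}{\mathbf{e}}

\begin{document}
\begin{frontmatter}

\title{Non-Bernoulli random fields under the interlaced $\rho$-mixing condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a stationary random field on a countable group must be Bernoulli when its
interlaced maximal correlation coefficients tend to zero. We give a negative answer, with
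two-valued fields, for every group containing an infinite abelian subgroup of bounded exponent,
in particular for the lamplighter group. On the integers we obtain a counterexample which is
stationary only in a dyadic sense; the strictly stationary case there remains open.
\end{abstract}

\begin{keyword}
maximal correlation\sep $\rho^*$-mixing\sep Bernoulli property\sep factor of i.i.d.\sep
amenable groups\sep Haar measure

\MSC 60G60\sep 60G10\sep 37A35\sep 37A25
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $\{X_j:j\in\Z\}$ be a strictly stationary sequence with finitely many values. It is called
\emph{Bernoulli} if its shift is isomorphic to the shift of an i.i.d.~sequence. By Ornstein's
theory~\cite{ornstein74,shields96}, this happens if and only if the sequence is a factor of an
i.i.d.~sequence, and if and only if it can be coupled with mixing Markov chains of finite order
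so as to make the density of disagreements arbitrarily small. Friedman and
Ornstein~\cite{friedmanornstein70} proved that absolute regularity is a sufficient condition.
Triviality of the tail is not sufficient~\cite{ornstein73}, and an example of Smorodinsky shows
that strong mixing is not sufficient either (see the discussion in~\cite{bradley05}). Ornstein
asked whether $\rho$-mixing implies the Bernoulli property. Bradley~\cite{bradley05} records this
question together with the corresponding one for the stronger, interlaced, condition of
$\rho^*$-mixing. We know of no published answer to either.

Ornstein and Weiss~\cite{ornsteinweiss87} extended the theory of Bernoulli shifts to all
countable amenable groups, and the question about $\rho^*$-mixing makes sense there without any
change. In this paper we answer it in the negative for a large class of such groups. We do
\emph{not} answer it for strictly stationary sequences indexed by $\Z$. For sequences we show
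that the answer is negative once stationarity is weakened to its dyadic form.

Our examples are obtained from Haar measure on a closed subgroup of an infinite torus by adding
independent Gaussian noise and retaining one bit at each site. The notation is collected in
Section~\ref{s:pr}. In Section~\ref{s:haar} we state two general estimates for such fields.
Theorem~\ref{th:mix} bounds their maximal correlations in terms of the lengths of certain integer
vectors, and Theorem~\ref{th:far} bounds from below the cost of making two parts of the field
independent. The main point is that one subgroup can satisfy the assumptions of both theorems on
infinitely many scales.

For $\sigma$-algebras $\A$ and $\B$ let
\[
\rho(\A,\B)=\sup\{|\E(fg)|: f\in L^2(\A),\ g\in L^2(\B),\ \E f=\E g=0,\ \|f\|_2,\|g\|_2\le1\},
\]
and let $\beta(\A,\B)$ be the coefficient of absolute regularity. If $\A$ and $\B$ are generated
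by random elements $U$ and $V$, we write $\rho(U,V)$ and $\beta(U,V)$; the latter is the supremum
of $|\Pr((U,V)\in C)-\Pr((U,V')\in C)|$ over measurable sets $C$, where $V'$ is a copy of $V$
independent of~$U$.

Let $\Gamma$ be a countable group with identity $e$ and let $X=\{X_\gamma:\gamma\in\Gamma\}$ be a
random field. It is \emph{stationary} if its law is invariant under left translations. Write
$X_S=(X_\gamma)_{\gamma\in S}$ and, for a finite set $F\subset\Gamma$ containing $e$, put
\begin{equation}\label{d:rho}
\rho^*(F)=\sup\{\rho(X_S,X_T): S,T\subset\Gamma,\ S^{-1}T\cap F=\emptyset\}.
\end{equation}
The field is \emph{$\rho^*$-mixing} if $\inf_F\rho^*(F)=0$, and \emph{finitely dependent} if
$\rho^*(F)=0$ for some~$F$. For a sequence, $\rho^*(n)$ denotes the same supremum over all sets
$S,T$ at distance at least $n$. The ordinary $\rho$-mixing coefficient is obtained by requiring in
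addition that $S$ lie to the left of~$T$.

We consider groups which satisfy the following condition.
\begin{description}
\item[\textbf{(T)}] $\Gamma$ has a subgroup isomorphic to $\bigoplus_{k\ge1}\Z/p_k\Z$, where the
$p_k$ are primes, not necessarily distinct, and $p_k=O(k^a)$ for some $a\ge0$.
\end{description}
It holds whenever $\Gamma$ contains an infinite abelian subgroup of bounded exponent. Amenable
examples include $\bigoplus_{k\ge 1}\Z/2\Z$, the group $\mathbb{Q}/\Z$, the group of finitary
permutations, and the lamplighter group $(\Z/2\Z)\wr\Z$. The following is our main result.

\begin{theorem}\label{t:main}
Let $\Gamma$ be a countable group satisfying \textbf{\emph{(T)}}. There exists a stationary field
$X$ on $\Gamma$ with values in $\{-1,1\}$ such that:
\begin{enumerate}
\item\label{i:mix} $X$ is $\rho^*$-mixing. More precisely, $\rho^*(\{e\})<1$ and there are finite
subgroups $G_1\subset G_2\subset\ldots$ of $\Gamma$ with $\log|G_n|=O(n\log n)$ and
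\[
\rho^*(G_n)\le\exp(-(3/2)^n)\quad\text{for all large }n.
\]
\item\label{i:far} If $X'$ is a finitely dependent field with values in $\{-1,1\}$, stationary or
not, then in every coupling of $X$ and $X'$
\[
\sup_{\gamma\in\Gamma}\Pr(X_\gamma\neq X'_\gamma)\ge\frac1{20}.
\]
\end{enumerate}
In particular, $X$ is not Bernoulli, and it is not even a factor of an i.i.d.~field.
\end{theorem}

Thus $\rho^*(G_n)$ decays faster than any power of $|G_n|$. With a larger alphabet all
coefficients can be made small at once.

\begin{corollary}\label{c:small}
Assume \textbf{\emph{(T)}} and let $\varepsilon>0$. There exists a stationary $\rho^*$-mixing field
on $\Gamma$ with finitely many values which is not a factor of an i.i.d.~field and satisfies
$\rho(X_S,X_T)\le\varepsilon$ for all disjoint sets $S,T\subset\Gamma$.
\end{corollary}

The next result is an analogue of the uncountable family of $K$-automorphisms of Ornstein and
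Shields~\cite{ornsteinshields73}.

\begin{corollary}\label{c:many}
Let $\Gamma$ be abelian and satisfy \textbf{\emph{(T)}}. There are continuum many fields with the
properties listed in Theorem~\ref{t:main}, none of which is a factor of another.
\end{corollary}

A sequence $\{X'_j:j\ge0\}$, not necessarily stationary, is \emph{absolutely regular} if
\[
\beta'(n):=\sup_{j\ge0}\beta(X'_{[0,j]},X'_{[j+n,\infty)})\to0\quad\text{as }n\to\infty.
\]

\begin{theorem}\label{t:seq}
There exists a sequence $\{X_j:j\ge0\}$ with values in $\{-1,1\}$ such that:
\begin{enumerate}
\item for every $k\ge0$ the blocks $(X_{j2^k},\ldots,X_{(j+1)2^k-1})$, $j\ge0$, are identically
distributed;
\item $\rho^*(n)\le\exp(-n^{c/\log\log n})$ for some $c>0$ and all large $n$;
\item in every coupling with an absolutely regular sequence $\{X'_j:j\ge0\}$ with values in
$\{-1,1\}$,
\[
\liminf_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\Pr(X_j\neq X'_j)\ge\frac1{20}.
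\]
\end{enumerate}
\end{theorem}

These four statements are proved in Section~\ref{s:fields}. Theorem~\ref{t:seq} shows that a
positive answer for $\Z$ could not be obtained by a coupling argument which applies to all
$\rho^*$-mixing sequences. The obstacle to making our sequence strictly stationary is described
in Remark~\ref{r:Z}.

We now comment on earlier work. Non-Bernoulli actions with completely positive entropy were
constructed by Dooley, Golodets, Rudolph, and Sinel'shchikov~\cite{dgrs08} for all countable
amenable groups with an element of infinite order. They co-induce examples from~$\Z$. That method
does not apply to torsion groups, and it gives a $\rho^*$-mixing field only if one starts from a
$\rho^*$-mixing sequence. We use co-induction in the same way, but from a torsion subgroup. The
general plan of repeating information across nested blocks, while adding little new randomness
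at each stage, goes back to Ornstein~\cite{ornstein73}. Its usual drawback is that two distant
sets can read the same repeated information, which makes their maximal correlation close to one.
To prevent this we use an idea from the work of Khot and Naor~\cite{khotnaor06} on metric
embeddings: in the quotient of a cube or of Euclidean space by a subgroup whose dual has no short
vectors, weak noise damps all nontrivial characters, although typical points remain far apart.
Here that idea is applied at every stage of the construction, including to the randomness added
at later stages.

\section{Preliminaries}\label{s:pr}

This section contains the standard facts on which the proofs rely.

\subsection{Maximal correlation and co-induced fields}\label{s:coind}

We need the theorem of Cs\'aki and Fischer~\cite{csakifischer63}; see
also~\cite{witsenhausen75}.

\begin{lemma}\label{l:cf}
Let $\A_j,\B_j$, $j\ge1$, be $\sigma$-algebras such that the $\sigma$-algebras $\A_j\vee\B_j$ are
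independent. Then
\[
\rho\Bigl(\bigvee_j\A_j,\bigvee_j\B_j\Bigr)=\sup_j\rho(\A_j,\B_j).
\]
\end{lemma}

Let $G$ be a subgroup of $\Gamma$ and let $X$ be a stationary field on $G$. Choose
representatives $\gamma_j$ of the left cosets of $G$, with $\gamma_1=e$, and independent copies
$X^j$ of $X$. The \emph{co-induced field} takes the value $X^j_g$ at $\gamma_jg$. A left
translation permutes the cosets and acts within each of them by an element of $G$, so this field
is stationary. Its restriction to $G$ has the law of $X$. By Lemma~\ref{l:cf}, the two fields have
the same coefficient $\rho^*(F)$ for each finite $F\subset G$ containing~$e$.

\subsection{Factors}\label{s:fac}

A field $X$ with finitely many values is a \emph{factor} of a stationary field $U$ if, on some
probability space, $X_\gamma=\Phi((U_{\gamma\eta})_{\eta\in\Gamma})$ for all $\gamma$ and some
measurable function $\Phi$. A Bernoulli field is a factor of an i.i.d.~field. By the martingale
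convergence theorem, for each $\delta>0$ there are a finite set $F\subset\Gamma$ and a function
$\Phi'$ such that
\begin{equation}\label{e:block}
X'_\gamma=\Phi'((U_{\gamma\eta})_{\eta\in F})\quad\text{satisfies}\quad
\Pr(X_\gamma\neq X'_\gamma)\le\delta,\quad\gamma\in\Gamma.
\end{equation}
If $U$ is i.i.d.~then $X'$ is finitely dependent, because $SF$ and $TF$ are disjoint when
$S^{-1}T\cap FF^{-1}=\emptyset$.

\subsection{Haar fields}\label{s:haarpr}

Let $\T=\R/\Z$ and $\ex(z)=e^{2\pi iz}$. For a countable set $I$, the characters of the compact
group $\T^I$ are the functions
\[
\chi_k(y)=\ex\Bigl(\sum_{g\in I}k_gy_g\Bigr),
\]
where $k$ is a finitely supported integer vector indexed by $I$. If $M\subset\T^I$ is a closed
subgroup, $M^\perp$ denotes the set of those $k$ for which $\chi_k=1$ on $M$. The \emph{Haar
field} of $M$ is a random element $Y$ distributed according to the Haar probability measure of
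$M$. If $Y'$ is any random element of $M$ independent of $Y$, then $Y+Y'$ is again a Haar field
of $M$ and is independent of $Y'$. If $K\subset M$ is a closed subgroup, the functions $\chi_k$,
with $k$ running over representatives of $K^\perp/M^\perp$, form an orthonormal basis of the
space of $K$-invariant functions in $L^2(M)$. Real vectors are reduced modulo $1$ whenever they
are added to elements of $\T^I$.

\section{Mixing and approximation of Haar fields observed with noise}\label{s:haar}

Fix $\sigma>0$. Given the Haar field $Y$ of a closed subgroup $M\subset\T^I$, define the
\emph{noisy Haar field} by
\begin{equation}\label{d:Z}
Z_g=Y_g+\xi_g,\quad g\in I,
\end{equation}
where the $\xi_g$ are i.i.d.~$N(0,\sigma^2)$ random variables independent of $Y$. No group
structure on $I$ is assumed in this section.

Let $V(M)$ be the set of nonzero, finitely supported $u\in\R^I$ such that $tu\in M$ modulo $1$ for
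all $t\in\R$. For a closed subgroup $K\subset M$ put
\begin{equation}\label{d:lambda}
\lambda(M,K)=\inf_{k\in K^\perp\setminus M^\perp}\ \sup_{u\in V(M)}
\frac{\langle k,u\rangle^2}{\langle u,u\rangle},
\end{equation}
where $\sup\emptyset=0$ and $\inf\emptyset=\infty$.

\begin{theorem}\label{th:mix}
Let $K\subset M$ be closed subgroups of $\T^I$ and let $S,T\subset I$ be disjoint. Suppose that
the restrictions of the Haar field of $K$ to $S$ and to $T$ are independent. Then the noisy Haar
field of $M$ satisfies
\[
\rho(Z_S,Z_T)\le\exp(-4\pi^2\sigma^2\lambda(M,K)).
\]
\end{theorem}

For $z\in\T$ let $s(z)=1$ if $\cos2\pi z\ge0$ and $s(z)=-1$ otherwise. The second estimate
concerns two uniform vectors whose difference is confined to a small set.

\begin{theorem}\label{th:far}
Let $P$ be a nonempty finite set and let $\theta>0$. Let $U$ and $\hat U$ be random elements of
$\T^P$ such that:
\begin{enumerate}
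\item each of $U$ and $\hat U$ is uniform on $\T^P$, and $(U_g,\hat U_g)$ is uniform on $\T^2$
for every $g\in P$;
\item $\hat U-U\in L$ a.s., where $L\subset\T^P$ is a compact set which can be covered by at most
$e^{\theta|P|}$ closed balls of radius $\theta/2$ in the supremum metric.
\end{enumerate}
Put $X_g=s(U_g+\xi_g)$ and $\hat X_g=s(\hat U_g+\hat\xi_g)$, where all the $\xi_g,\hat\xi_g$ are
i.i.d.~$N(0,\sigma^2)$ and independent of $(U,\hat U)$. Then, for arbitrary random elements $X'$
and $\hat X'$ of $\{-1,1\}^P$ defined on the same probability space,
\begin{multline}\label{e:far}
\frac1{2|P|}\sum_{g\in P}\bigl(\Pr(X_g\neq X'_g)+\Pr(\hat X_g\neq\hat X'_g)\bigr)\\
\ge\frac16\Bigl(\frac4{\pi^2}e^{-4\pi^2\sigma^2}-\pi\theta-\sqrt{2\theta}\Bigr)
-\frac13\beta(X',\hat X').
\end{multline}
\end{theorem}

Both theorems are proved in Section~\ref{s:proof}.

\begin{remark}\label{r:const}
We shall take $\sigma=1/20$ and $\theta=10^{-3}$. Then $4\pi^{-2}e^{-4\pi^2\sigma^2}>0.36$ and
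$\pi\theta+\sqrt{2\theta}<0.06$, so the right-hand side of~\eqref{e:far} is at least
$1/20-\beta(X',\hat X')/3$.
\end{remark}

\section{Non-Bernoulli fields and sequences}\label{s:fields}

Throughout this section $\sigma=1/20$, $\theta=10^{-3}$, and $G$ is the subgroup in
condition~\textbf{(T)}, written additively. Denote its summands with even indices by
$C_1,C_2,\ldots$ and let $R=\bigoplus_kC_k$. Choose $\kappa\ge3$ so large that
$\sum_{i\ge1}\log(\kappa i^2)/(\kappa i^2)\le\theta$. Divide the summands with odd indices into
consecutive groups with direct sums $B_1,B_2,\ldots$, ending the $i$th group as soon as the order
$b_i=|B_i|$ is at least $\kappa i^2$. The first $i$ groups use $O(i\log(i+1))$ summands.
Therefore, by~\textbf{(T)} and the monotonicity of $x^{-1}\log x$ on $[3,\infty)$,
\begin{equation}\label{e:b}
b_i\ge3,\qquad\sum_{i\ge1}\frac{\log b_i}{b_i}\le\theta,\qquad b_i=O(i^{a'})
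\quad\text{for some }a'.
\end{equation}
Let $R_i$ be the largest of the groups $C_1\oplus\ldots\oplus C_k$, $k\ge0$, whose order is at
most $i$. Thus $R_1=\{0\}$ and the $R_i$ increase to $R$. Define
\[
H_i=R_i\oplus B_i,\qquad P_n=B_1\oplus\ldots\oplus B_n,\qquad G_n=R_n\oplus P_n,
\]
and $G_0=\{0\}$. We have $H_i\subset G_n$ for $i\le n$, and $\log|G_n|=O(n\log n)$.

Let $M_i$ be the group of all $y\in\T^G$ which are constant on the cosets of $H_i$. Put
\[
K_0=\{0\},\qquad K_n=M_1+\ldots+M_n,\qquad M=\overline{\bigcup_nK_n}.
\]
These are compact, translation invariant subgroups of $\T^G$. Let $Y$ be the Haar field of $M$,
let $Z$ be as in~\eqref{d:Z}, and define
\begin{equation}\label{d:X}
X_g=s(Z_g),\quad g\in G.
\end{equation}
By the uniqueness of Haar measure, $Y$, $Z$, and $X$ are stationary. Nothing in this construction,
or in the next two lemmas, depends on the orders of the groups $C_k$.

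\begin{lemma}\label{l:mix}
For every $n\ge0$ the field $X$ satisfies
\[
\rho^*(G_n)\le\exp\Bigl(-4\pi^2\sigma^2\inf_{l>n}\frac{2^{l-1}}{l\,b_l}\Bigr).
\]
\end{lemma}

\begin{proof}
Suppose that $(T-S)\cap G_n=\emptyset$, so that no coset of $G_n$ meets both $S$ and $T$. For
$i\le n$ the group $M_i$ is the direct product of its restrictions to the cosets of $G_n$, and
hence the same is true of $K_n$. The Haar field of $K_n$ is therefore independent on distinct
cosets of $G_n$. Since $X_g$ is a function of $Z_g$, by Theorem~\ref{th:mix} it is enough to prove
that
\begin{equation}\label{e:lam}
\lambda(M,K_n)\ge\inf_{l>n}\frac{2^{l-1}}{|H_l|};
\end{equation}
recall that $|H_l|\le l\,b_l$.

A vector $k$ belongs to $M_i^\perp$ exactly when its sum over each coset of $H_i$ is zero, and
$M^\perp=\bigcap_iM_i^\perp$. Let $k\in K_n^\perp\setminus M^\perp$ and let $l$ be the smallest
index with $k\notin M_l^\perp$. Then $l>n$. For $c\in G/H_l$ put $k'(c)=\sum_{g\in c}k_g$. This is
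a nonzero integer valued function on
\[
G/H_l\cong B_1\times\ldots\times B_{l-1}\times D,
\]
where $D$ is the direct sum of the remaining summands. Let $i<l$. The sum of $k'$ along a line in
the direction $B_i$ equals the sum of $k$ over a coset of $H_l+B_i$. This coset is a union of
cosets of $H_i$, because $R_i\subset R_l$. Hence all such line sums vanish.

A nonzero function on a product of $m$ finite sets whose sums along all coordinate lines vanish
has at least $2^m$ nonzero values. Indeed, some line in the last direction contains a nonzero
value, and thus at least two. So the function is nonzero on at least two of the layers obtained
by fixing the last coordinate, and we may apply induction to each of them. Fixing a value of the
$D$-coordinate at which $k'$ is not identically zero, we conclude that
\[
\sum_ck'(c)^2\ge2^{l-1}.
\]
Now let $u_g=k'(g+H_l)$. This vector is finitely supported and constant on the cosets of $H_l$,
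so $u\in V(M)$. We have $\langle k,u\rangle=\sum_ck'(c)^2$ and
$\langle u,u\rangle=|H_l|\sum_ck'(c)^2$. Consequently
$\langle k,u\rangle^2/\langle u,u\rangle\ge2^{l-1}/|H_l|$, which proves~\eqref{e:lam}.
\end{proof}

\begin{lemma}\label{l:far}
Let $N\ge1$, let $r\in R_{N+1}\setminus\{0\}$, and let $P$ be a coset of $P_N$. For any random
variables $X'_g\in\{-1,1\}$, $g\in P\cup(P+r)$, defined on the same probability space as~$X$,
\[
\frac1{2|P|}\sum_{g\in P\cup(P+r)}\Pr(X_g\neq X'_g)\ge\frac1{20}-\frac13\beta(X'_P,X'_{P+r}).
\]
\end{lemma}

\begin{proof}
The sets $P$ and $P+r$ are disjoint. The assertion involves only the joint law of $X$ and $X'$, so
by extending the probability space we may assume that $X$ is given by~\eqref{d:X}. We apply
Theorem~\ref{th:far} and Remark~\ref{r:const} to $U_g=Y_g$ and $\hat U_g=Y_{g+r}$, $g\in P$. For
$y\in\T^G$ write $\Delta y=(y_{g+r}-y_g)_{g\in P}$.

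Distinct points of $P$ lie in distinct cosets of $H_{N+1}$. Hence the restriction map takes
$M_{N+1}$ onto $\T^P$, and $U$ is uniform. By stationarity, so is $\hat U$. For $g\in P$, the
points $g$ and $g+r$ lie in distinct cosets of $H_1=B_1$. Hence $y\mapsto(y_g,y_{g+r})$ takes
$M_1$ onto $\T^2$, and $(U_g,\hat U_g)$ is uniform.

Let $L$ be the set of all sums $f_1+\ldots+f_N$, where $f_i\in\T^P$ is constant on the cosets of
$B_i$. It is a compact subgroup of $\T^P$. If $y\in M_i$ with $i\le N$, then $\Delta y$ is
constant on the cosets of $B_i$. If $y\in M_i$ with $i>N$, then $\Delta y=0$, because $r\in H_i$.
It follows that $\Delta$ maps every $K_n$, and by continuity also $M$, into $L$. Thus
$\hat U-U\in L$.

Finally, round each value of $f_i$ to the nearest multiple of $1/b_i$. By~\eqref{e:b}, this
changes $f_1+\ldots+f_N$ by at most $\sum_i1/(2b_i)\le\theta/2$ at each point, and the number of
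possible results is at most
\[
\prod_{i\le N}b_i^{|P|/b_i}\le e^{\theta|P|}.
\]
All assumptions of Theorem~\ref{th:far} are therefore satisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Co-induce the field~\eqref{d:X} from $G$ to $\Gamma$. By~\eqref{e:b}, the numbers
$2^{l-1}/(l\,b_l)$ have a positive infimum and exceed $(7/4)^l$ for large $l$. Hence
part~\eqref{i:mix} follows from Lemma~\ref{l:mix} and Section~\ref{s:coind}.

Let $X'$ be finitely dependent, say with $\rho^*(F)=0$. The projection of $F\cap G$ to $R$ is
finite, so we can choose a nonzero $r\in R$ outside it. Take $N\ge1$ with $r\in R_{N+1}$ and put
$P=P_N$. The difference set $(P+r)-P=P+r$ does not meet $F$. Therefore $X'_P$ and $X'_{P+r}$ are
independent, and Lemma~\ref{l:far} gives part~\eqref{i:far}. The last assertion follows from
part~\eqref{i:far} and~\eqref{e:block} with $\delta<1/20$.
\end{proof}

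\begin{proof}[Proof of Corollary~\ref{c:small}]
Let $X$ be the field~\eqref{d:X} and choose $n$ with $\rho^*(G_n)\le\varepsilon$. Write
$G=G_n\oplus G'$, where $G'$ is the sum of the remaining summands, and put
\[
\tilde X_g=(X_{g+h})_{h\in G_n},\quad g\in G'.
\]
This is a stationary field on $G'$. Let $m\ge n$ and let $S,T\subset G'$ satisfy
$(T-S)\cap G_m=\emptyset$. Then $S+G_n$ and $T+G_n$ meet no common coset of $G_m$, so
$\rho(\tilde X_S,\tilde X_T)\le\rho^*(G_m)$. Since $G'\cap G_n=\{0\}$, the case $m=n$ covers all
disjoint sets. Thus the field co-induced from $\tilde X$ to $\Gamma$ has the required mixing
properties.

If it were a factor of an i.i.d.~field, then~\eqref{e:block} would give a finitely dependent field
which disagrees with it at each site with probability at most $1/40$. Restrict this field to $G'$
and regard its coordinates as a field on $G$. The result is finitely dependent and contradicts
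part~\eqref{i:far} of Theorem~\ref{t:main} for the group~$G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:many}]
Take a family of continuum many infinite sets of positive integers with pairwise finite
intersections. For a set $A$ in this family, carry out the construction using all the $B_i$ but
only those $C_k$ with $k\in A$. We obtain a field on
\[
G^A=\bigoplus_{k\in A}C_k\oplus\bigoplus_{i\ge1}B_i.
\]
Let $X^A$ be the field co-induced from it to $\Gamma$. It has the properties listed in
Theorem~\ref{t:main}, by the same proof.

Suppose that $X^{A'}$ is a factor of $X^A$, where $A'\neq A$. Let $F$ and $X'$ be as
in~\eqref{e:block}, with $U=X^A$ and $\delta=1/40$. Nonzero elements $r_k\in C_k$,
$k\in A'\setminus A$, lie in infinitely many distinct cosets of $G^A$. Hence one of them, say $r$,
is outside $G^A+F-F$. For every $N$ we have $P_N\subset G^A$, so $P_N+F$ and $P_N+r+F$ meet no
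common coset of $G^A$. Consequently $X'_{P_N}$ and $X'_{P_N+r}$ are independent. For large $N$
this contradicts Lemma~\ref{l:far} applied to $X^{A'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:seq}]
Take $p_k=2$ for all $k$. Number the summands of $G$ in the order in which they enter the chain
\[
G_1\subset G_1+R_2\subset G_2\subset G_2+R_3\subset G_3\subset\ldots,
\]
and identify $G$ with $\{0,1,2,\ldots\}$ by means of binary expansions. The field~\eqref{d:X}
becomes a sequence. The set $\{0,\ldots,2^k-1\}$ is a subgroup of $G$, and translation in $G$ by
$j2^k$ acts on it as ordinary addition. This gives the first assertion.

The cosets of $G_m$ are intervals of length $|G_m|$. If $|G_m|\le n<|G_{m+1}|$, then two sets at
distance at least $n$ meet no common coset of $G_m$, and $m\ge c'\log n/\log\log n$ for some
$c'>0$ and all large $n$. The second assertion now follows from part~\eqref{i:mix} of
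Theorem~\ref{t:main}.

For the third, let $N=2^k-1$, so that $R_{N+1}=R_N\oplus C_k$. The generator $r$ of $C_k$
corresponds to the integer $m=|G_N|$. Each interval $J=[2jm,2(j+1)m)$ consists of a coset $I$ of
$G_N$ followed by the coset $I+r$. Fix $n<m$ and replace $X'$ by the constant $1$ at the last $n$
sites of $I$. After this change, the coefficient $\beta$ between the restrictions to $I$ and to
$I+r$ is at most $\beta'(n)$. Apply Lemma~\ref{l:far} to each coset of $P_N$ contained in $I$ and
average over these cosets. For the original sequence $X'$ we obtain
\[
\frac1{2m}\sum_{g\in J}\Pr(X_g\neq X'_g)\ge\frac1{20}-\frac{\beta'(n)}3-\frac n{2m}.
\]
This holds for every $j$, so the lower limit in the theorem satisfies the same bound. Let first
$k\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{remark}\label{r:Z}
Shifting the sequence of Theorem~\ref{t:seq} by a uniformly distributed $2$-adic integer produces
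a strictly stationary sequence. However, Lemma~\ref{l:mix} then applies only conditionally on the
shift, and gives no control of the information about the shift which two distant sets have in
common. Nor can one start from a shift invariant subgroup of $\T^{\Z}$. An ergodic automorphism of
a compact group is Bernoulli~\cite{lind77,milesthomas78}, so an ergodic Haar field on $\Z$
observed with noise is a factor of an i.i.d.~sequence. For $\Z^d$ the same is true of Haar fields
with completely positive entropy, by the theorem of Rudolph and Schmidt~\cite{rudolphschmidt95}.
A strictly stationary counterexample on $\Z$, if one exists, thus requires a further idea.
\end{remark}

\section{Proofs of Theorems~\ref{th:mix} and~\ref{th:far}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{th:mix}]
Put $\varepsilon=\exp(-2\pi^2\sigma^2\lambda(M,K))$ and let $W$ be the image of $Y$ in $M/K$. We
first show that
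\begin{equation}\label{e:WZ}
\|\E(\phi\,|Z)\|_2\le\varepsilon\|\phi\|_2
\end{equation}
for every square integrable function $\phi$ of $W$ with mean zero.

For $k\in K^\perp\setminus M^\perp$ write $\psi_k(Z)=\E(\chi_k(Y)|Z)$. Let $u\in V(M)$ be
normalized so that $\langle u,u\rangle=1$, and decompose the noise as $\xi=\zeta u+\xi'$, where
$\zeta=\langle\xi,u\rangle$. Then $\zeta$ has the law $N(0,\sigma^2)$ and is independent of
$\xi'$. Since $\zeta u\in M$, the field $Y'=Y+\zeta u$ is a Haar field of $M$ independent of
$(\zeta,\xi')$. We have
\[
Z=Y'+\xi'\quad\text{and}\quad\chi_k(Y)=\chi_k(Y')\,\ex(-\zeta\langle k,u\rangle).
\]
Therefore
\[
\E(\chi_k(Y)|Y',\xi')=\chi_k(Y')\exp(-2\pi^2\sigma^2\langle k,u\rangle^2).
\]
Conditioning further on $Z$ and optimizing over $u$, we obtain $\|\psi_k(Z)\|_2\le\varepsilon$. (If
$V(M)$ is empty, this bound is trivial.)

For a fixed $y\in M$ the pair $(Y+y,Z+y)$ has the same law as $(Y,Z)$. Hence
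$\psi_k(Z+y)=\chi_k(y)\psi_k(Z)$ a.s., and
\[
\E\bigl(\psi_k(Z)\overline{\psi_{k'}(Z)}\bigr)
=\chi_{k-k'}(y)\,\E\bigl(\psi_k(Z)\overline{\psi_{k'}(Z)}\bigr).
\]
If $k-k'\notin M^\perp$, we can choose $y$ with $\chi_{k-k'}(y)\neq1$. Thus $\psi_k(Z)$ and
$\psi_{k'}(Z)$ are orthogonal. Expanding $\phi$ in the basis of Section~\ref{s:haarpr}
gives~\eqref{e:WZ}.

Let $f$ be a real, square integrable function of $Z$ with mean zero, and let $\phi=\E(f|W)$.
By~\eqref{e:WZ},
\[
\|\phi\|_2^2=\E(f\phi)=\E\bigl(f\,\E(\phi\,|Z)\bigr)\le\varepsilon\|f\|_2\|\phi\|_2,
\]
so that
\begin{equation}\label{e:ZW}
\|\E(f|W)\|_2\le\varepsilon\|f\|_2.
\end{equation}

Now realize $Y$ as $Y^1+Y^0$, where $Y^1$ and $Y^0$ are Haar fields of $M$ and $K$, and
$Y^1,Y^0,\xi$ are independent. Let $f=f(Z_S)$ and $g=g(Z_T)$ be real and square integrable, with
mean zero. By assumption, $(Y^0+\xi)_S$ and $(Y^0+\xi)_T$ are independent. Hence $f$ and $g$ are
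conditionally independent given $Y^1$. Moreover, $\E(f|Y^1)$ is the value at $Y^1$ of the
$K$-invariant function $y\mapsto\E f((y+Y^0+\xi)_S)$, and $W$ is also the image of $Y^1$ in $M/K$.
Thus $\E(f|Y^1)=\E(f|W)$, and likewise for $g$. From~\eqref{e:ZW} we conclude that
\[
|\E(fg)|=\bigl|\E\bigl(\E(f|W)\,\E(g|W)\bigr)\bigr|\le\varepsilon^2\|f\|_2\|g\|_2,
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:far}]
For $x,y\in\{-1,1\}^P$ define
\[
\Theta(x,y)=\max_{w\in L}\frac1{|P|}\sum_{g\in P}x_gy_g\cos2\pi w_g.
\]
This function is symmetric and takes values in $[-1,1]$. It changes by at most $2/|P|$ when one
coordinate of $x$ or of $y$ is changed.

To bound $\E\Theta(X,\hat X)$ from below we take $w=\hat U-U$. Fix $g\in P$ and put
$z=U_g+\xi_g$ and $\hat z=\hat U_g+\hat\xi_g$. The pair $(z,\hat z)$ is uniform on $\T^2$ and
independent of $(\xi_g,\hat\xi_g)$, and $w_g=\hat z-z+\xi_g-\hat\xi_g$. Since
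$\int_0^1s(t)\ex(\pm t)\,dt=2/\pi$, we have
\[
\E\bigl(X_g\hat X_g\,\ex(w_g)\bigr)
=\E\bigl(s(z)\ex(-z)\bigr)\,\E\bigl(s(\hat z)\ex(\hat z)\bigr)\,\E\,\ex(\xi_g-\hat\xi_g)
=\frac4{\pi^2}e^{-4\pi^2\sigma^2}.
\]
Taking real parts and averaging over $g$ gives
\begin{equation}\label{e:low}
\E\Theta(X,\hat X)\ge\alpha_1:=\frac4{\pi^2}e^{-4\pi^2\sigma^2}.
\end{equation}

Next fix $y\in\{-1,1\}^P$. Let $w^1,\ldots,w^m$, with $m\le e^{\theta|P|}$, be the centres of the
balls covering $L$, and put
\[
S_j=\frac1{|P|}\sum_{g\in P}X_gy_g\cos2\pi w^j_g.
\]
Then $\Theta(X,y)\le\pi\theta+\max_jS_j$. Because $U$ is uniform, the $X_g$ are independent fair
signs, and so $\E e^{tS_j}\le e^{t^2/(2|P|)}$. By Jensen's inequality, for $t>0$,
\[
\E\max_jS_j\le\frac{\log m}t+\frac t{2|P|}.
\]
Choosing $t=|P|\sqrt{2\theta}$, we get
\begin{equation}\label{e:up}
\E\Theta(X,y)\le\alpha_2:=\pi\theta+\sqrt{2\theta}.
\end{equation}
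The same bound holds with $\hat X$ in place of $X$.

Write
\[
\delta=\frac1{|P|}\sum_{g\in P}\Pr(X_g\neq X'_g),\qquad
\hat\delta=\frac1{|P|}\sum_{g\in P}\Pr(\hat X_g\neq\hat X'_g),\qquad
\beta=\beta(X',\hat X'),
\]
and let $X''$ be a copy of $\hat X'$ independent of $(X,X')$. From~\eqref{e:low}
and~\eqref{e:up},
\[
\begin{split}
\alpha_1-2\delta-2\hat\delta\le\E\Theta(X',\hat X')&\le\E\Theta(X',X'')+2\beta\\
&\le\E\Theta(X,X'')+2\delta+2\beta\le\alpha_2+2\delta+2\beta.
\end{split}
\]
Thus $4\delta+2\hat\delta+2\beta\ge\alpha_1-\alpha_2$. Exchanging the roles of the two vectors
gives $2\delta+4\hat\delta+2\beta\ge\alpha_1-\alpha_2$. Adding these inequalities and dividing by
$12$ yields~\eqref{e:far}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bradley05}
R.C. Bradley, Basic properties of strong mixing conditions. A survey and some open questions,
Probab. Surv. 2 (2005) 107--144.

\bibitem{csakifischer63}
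P. Cs\'aki, J. Fischer, On the general notion of maximal correlation, Magyar Tud. Akad. Mat.
Kutat\'o Int. K\"ozl. 8 (1963) 27--51.

\bibitem{dgrs08}
A.H. Dooley, V.Ya. Golodets, D.J. Rudolph, S.D. Sinel'shchikov, Non-Bernoulli systems with
completely positive entropy, Ergodic Theory Dynam. Systems 28 (2008) 87--124.

\bibitem{friedmanornstein70}
N.A. Friedman, D.S. Ornstein, On isomorphism of weak Bernoulli transformations, Adv. Math. 5
(1970) 365--394.

\bibitem{khotnaor06}
S. Khot, A. Naor, Nonembeddability theorems via Fourier analysis, Math. Ann. 334 (2006)
821--852.

\bibitem{lind77}
D.A. Lind, The structure of skew products with ergodic group automorphisms, Israel J. Math. 28
(1977) 205--248.

\bibitem{milesthomas78}
G. Miles, R.K. Thomas, Generalized torus automorphisms are Bernoullian, in: Studies in
Probability and Ergodic Theory, Adv. Math. Suppl. Stud. 2, Academic Press, New York, 1978,
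pp. 231--249.

\bibitem{ornstein73}
D.S. Ornstein, An example of a Kolmogorov automorphism that is not a Bernoulli shift, Adv. Math.
10 (1973) 49--62.

\bibitem{ornstein74}
D.S. Ornstein, Ergodic Theory, Randomness, and Dynamical Systems, Yale University Press,
New Haven, 1974.

\bibitem{ornsteinshields73}
D.S. Ornstein, P.C. Shields, An uncountable family of $K$-automorphisms, Adv. Math. 10 (1973)
63--88.

\bibitem{ornsteinweiss87}
D.S. Ornstein, B. Weiss, Entropy and isomorphism theorems for actions of amenable groups,
J. Analyse Math. 48 (1987) 1--141.

\bibitem{rudolphschmidt95}
D.J. Rudolph, K. Schmidt, Almost block independence and Bernoullicity of $\Z^d$-actions by
automorphisms of compact abelian groups, Invent. Math. 120 (1995) 455--488.

\bibitem{shields96}
P.C. Shields, The Ergodic Theory of Discrete Sample Paths, American Mathematical Society,
Providence, 1996.

\bibitem{witsenhausen75}
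H.S. Witsenhausen, On sequences of pairs of dependent random variables, SIAM J. Appl. Math. 28
(1975) 100--113.

\end{thebibliography}

\end{document}
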